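\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tr}{\mathrm{tr}}

\title{An Inert Amplifier and Sparse Equidistribution of Heegner Points and Closed Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Heegner points or closed geodesics of fundamental discriminant $\Delta$ in any coset of a subgroup of the class group equidistribute on the modular surface, provided that the index of the subgroup is at most $|\Delta|^{1/24-\eps}$. The previous best exponent was $1/128$. In particular, a single closed geodesic of length at least $\Delta^{11/24+\eps}$ equidistributes. The proof amplifies all of the relevant theta series at once, using inert primes supplied by the zero-free half-plane for Dirichlet $L$-functions.
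\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a quadratic field of discriminant $\Delta$, put $D=|\Delta|$, and let $\mathrm{Cl}$ be the narrow class group of $K$. Each ideal class determines a Heegner point (if $\Delta<0$) or a closed geodesic (if $\Delta>0$) on $X=\SL_2(\Z)\backslash\mathbb{H}$. For a subgroup $H\subset\mathrm{Cl}$ of index $m$ and a coset $cH$, let $\mu_{cH}$ be the natural probability measure on the union of the corresponding points or geodesics. Duke \cite{Duke} proved that $\mu_{\mathrm{Cl}}$ tends to the hyperbolic probability measure as $D\to\infty$.

We are concerned with how small $H$ may be. For Heegner points, Michel and Venkatesh \cite{MVICM} conjecture that $|H|\geq D^{\eta}$ suffices for any fixed $\eta>0$. The known results allow $m\leq D^{\delta_0-\eps}$ for a small constant $\delta_0$. Harcos and Michel \cite{HM} obtained $\delta_0=1/5298$, following work of Michel \cite{Michel} on definite quaternion algebras, and Popa's formula \cite{Popa} carries such results over to geodesics. The record $\delta_0=1/128$ is due to Humphries and Yang \cite{HY}. These authors expand the indicator function of $cH$ in characters and apply a subconvex bound to each of the $m$ terms. Even the Lindel\"of hypothesis gives only $\delta_0=1/4$ in this way.

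Here we treat the whole coset at once and reach $\delta_0=1/24$. This is still far from the conjecture. We rely on one recent preprint \cite{OAI}, which proves that \emph{no Dirichlet $L$-function vanishes in $\mathrm{Re}(s)>7/8$}. By the explicit formula it follows that, for large $D$,
\begin{equation}\label{inert}
\#\{Y<p\leq 2Y:\ p \text{ inert in } K\}\gg Y/\log Y\qquad (Y\geq D^{1/24}).
\end{equation}
Nothing else is taken from \cite{OAI}, and our results hold for every discriminant satisfying \eqref{inert}.

\begin{theorem}\label{T1}
Fix $\delta>0$. Let $D\to\infty$, and for each $\Delta$ choose a coset $cH$ of a subgroup of index $m\leq D^{1/24-\delta}$. Then $\mu_{cH}$ converges weakly to the hyperbolic probability measure on $X$.
\end{theorem}

We deduce this from bounds for the Weyl sums which depend on the index through $m^{1/2}$ rather than $m$.

\begin{theorem}\label{T2}
Suppose $m\leq D^{1/24}$. For every Hecke--Maass cusp form $\varphi$ on $X$ we have
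\[
\mu_{cH}(\varphi)\ll_{\varphi,\eps} m^{1/2}D^{-1/48+\eps},
\]
and for the Eisenstein series we have
\[
\int_{-\infty}^{\infty}\big|\mu_{cH}\big(E(\cdot,\tfrac12+it)\big)\big|^2e^{-\pi|t|}\,dt\ll_\eps mD^{-1/24+\eps}.
\]
\end{theorem}

The total length of the closed geodesics of discriminant $\Delta$ is $\ll\Delta^{1/2}\log\Delta$, and they all have the same length. Taking $H$ trivial gives the following.

\begin{corollary}
Any sequence of distinct closed geodesics, each of some fundamental discriminant $\Delta$ and of length at least $\Delta^{11/24+\delta}$, equidistributes on $X$.
\end{corollary}

By the theory of complex multiplication, the conjugates of a Heegner point over a number field $F$ form one or two cosets of a subgroup of index at most $[F:\Q]$.

\begin{corollary}
The conjugates of a Heegner point of fundamental discriminant $\Delta$ over any number field of degree at most $|\Delta|^{1/24-\delta}$ equidistribute on $X$ as $\Delta\to-\infty$.
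\end{corollary}

The proof begins by writing $|\mu_{cH}(\varphi)|^2$ as an inner product of $\varphi\vartheta$ with $\vartheta'$, where $\vartheta$ and $\vartheta'$ are averages of binary theta series over cosets. All theta series of $K$ have the same Hecke eigenvalues at inert primes, so one amplifier serves for the whole of $\vartheta'$. Opening the amplified norm of $\varphi\vartheta$ leads to a dual moment over forms of level $n^2$, in which triple products of $\varphi$ are weighted by Weyl sums. The total mass of the weights is bounded by an elementary count when $n\ll D^{1/4}$. It then suffices to bound the triple products uniformly. We choose $n$ so that it factors well, and obtain a bound of Weyl strength from a hypergeometric character sum. Thus the saving comes from the level of the amplifier, and not from the discriminant.

Several ingredients are adapted from earlier work. Amplification in this setting is due to Duke, Friedlander and Iwaniec \cite{DFI}. Dual moments obtained by regrouping a product of four forms appear in Bernstein and Reznikov \cite{BR} and in Michel and Venkatesh \cite{MV}. Our theta kernel is that of Shimizu \cite{Shimizu}, whose spectral expansion was used for analytic purposes by Khayutin, Nelson and Steiner \cite{KNS}. The count is a form of Linnik's basic lemma \cite{Linnik}. Weyl bounds for triple products were proved by Blomer, Jana and Nelson \cite{BJN} in the spectral aspect and by Miao and Zhang \cite{MZ} for cubic level. Yang \cite{Yang} gives a Motohashi formula for toric periods, with a conditional application to subconvexity by means of split primes.

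\section{Theta Series}\label{S2}

We write $\E$ for an average, and integrate over modular curves with respect to probability measures. The height $\hgt(\tau)$ is the largest imaginary part in the $\SL_2(\Z)$-orbit of $\tau=x+iy$. Implied constants may depend on $\eps$ and $\varphi$.

Let $\OO$ be the ring of integers of $K$, let $\dd$ be the different and $N$ the norm, and let $\chi$ be the quadratic character of $K$. On $K_\infty$ put $\|\alpha\|^2=\sum_\sigma|\sigma\alpha|^2$, summed over both embeddings, and let $\SO(2)$ be the rotation group of this norm. We identify $\GL_2$ with $\mathrm{Aut}_\Q(K)$, so that
\[
X=\GL_2(\Q)\A^\times\backslash\GL_2(\A)/\mathrm{Aut}(\widehat\OO)\SO(2)
\]
is the space of oriented plane lattices up to similarity. Put
\[
\CC=\A_K^\times/K^\times\A^\times\widehat\OO^\times U,
\]
where $U$ is the unit circle if $\Delta<0$ and is trivial otherwise. This compact group maps to $X$, and its group of components is $\mathrm{Cl}$. We regard $H$ as an open subgroup of $\CC$. Then $\mu_{cH}$ is the image of Haar measure on $cH$. In $\CC$ we have $r/\bar r=r^2$. Genus theory gives $[H:H^2]\ll D^\eps$, where $H^2$ is the group of squares.

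Let $A_c$ be the operator which averages over sublattices with cyclic quotient of order $c$. Our test function $\varphi$ is either a real Hecke--Maass cusp form or
\[
\varphi_E(\tau)=\frac1{2\pi i}\int_{(1/2)}\varpi(s)\xi(2s)E(\tau,s)\,ds,\qquad \varpi(s)=-s^2(1-s)^2(2s-1)^2,
\]
where $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Both $\varpi(s)\xi(2s)$ and $\varpi(s)\xi(2-2s)$ are entire. So in each case $\varphi$ is real, has mean zero, and decays rapidly in the cusp together with its derivatives. For square-free $e$ we have
\begin{equation}\label{temp}
\|A_e\varphi\|_2\ll e^{-1/2}\prod_{p\mid e}\kappa(p),
\end{equation}
with $\kappa(p)=2+|\lambda_\varphi(p)|$ for a cusp form and $\kappa(p)=2$ for $\varphi_E$. We also use the bound
\begin{equation}\label{RS}
\sum_{k\leq Y}|\lambda(k)|^2\ll Y\big(YM(1+|t|)\big)^\eps
\end{equation}
for newforms of level $M$ and spectral parameter $t$ \cite{Iwaniec,Molteni}. It is trivial for unitary Eisenstein series.

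Let $\omega$ be the Weil representation of $\SL_2(\A)$ attached to $(K,N)$. For $a\in\dd^{-1}/\OO$ let $\Phi_a$ be the product of $e^{-\pi\|\alpha\|^2}$ and the indicator function of $a+\widehat\OO$. For $r\in\A_K^\times$ define the vector-valued theta series
\[
\theta_r(g)=\Big(\sum_{\alpha\in K}(\omega(g)\Phi_a)(\alpha\bar r/r)\Big)_{a\in\dd^{-1}/\OO}.
\]
It depends only on the class of $r$ in $\CC$, since $u/\bar u\equiv1\pmod\dd$ for $u\in\widehat\OO^\times$. The group $\SL_2(\widehat\Z)\SO(2)$ acts unitarily on the span of the $\Phi_a$, and $\SL_2(\Z_p)$ acts trivially if $p\nmid D$. So the pointwise inner product $\langle\theta_r,\theta_{r'}\rangle$ is a function on $X$, of size $(D\,\hgt)^{O(1)}$. We write $(\cdot,\cdot)$ for the integral of $\langle\cdot,\cdot\rangle$.

Call $n$ \emph{admissible} if $n\leq16D^{1/4}$ and every prime factor of $n$ is inert. Let $d_n\in\SL_2(\A)$ be $\mathrm{diag}(n^{-1},n)$ at the primes dividing $n$ and $1$ elsewhere. The operator $A_{n^2}$ averages right translation over $\prod_{p\mid n}\SL_2(\Z_p)\,d_n$. Now $\omega(d_n)$ replaces $1_{\OO_p}$ by $1_{n\OO_p}$ for $p\mid n$ and multiplies by $\chi(n)n$. At an inert prime the only $\SL_2(\Z_p)$-fixed Schwartz functions are the multiples of $1_{\OO_p}$. Taking the inner product with $1_{\OO_p}$, we find that for all $r$
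\begin{equation}\label{eigen}
nA_{n^2}\theta_r=\chi(n)\theta_r.
\end{equation}

Let $j$ be the conjugation of $K$. Every endomorphism of $K$ is $\gamma=\alpha+\beta j$ with $\alpha,\beta\in K$. It has determinant $N\alpha-N\beta$ and Frobenius norm $\|\gamma\|^2=\|\alpha\|^2+\|\beta\|^2$. It preserves $\OO$ exactly when $\alpha,\beta\in\dd^{-1}$ and $\alpha+\beta\in\OO$. Put $R_n=\OO+n\End(\OO)$ and
\[
\Theta_n(\tau;r,r')=y\sum_{\alpha,\beta\in K}e\big(x(N\alpha-N\beta)\big)\,e^{-\pi y\|\gamma'\|^2}1_{\widehat R_n}(\gamma'),\qquad \gamma'=\frac{\alpha\bar r}{r}+\frac{\beta\bar r'}{r'}j.
\]
Multiplying out the two theta series gives
\begin{equation}\label{prod}
\langle\theta_r(g_\tau),\theta_{r'}(g_\tau d_n)\rangle=\chi(n)\,n\,\Theta_n(\tau;r,r'),
\end{equation}
so $\Theta_n$ is invariant under $\Gamma_0(n^2)$. For ideles $a,b,c$ put $g_1=ca/\bar a$ and $g_2=cb/\bar b$. If $(r,r')=(b/a,cab)$ then $\gamma'=g_2^{-1}\gamma g_1$, whence
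\begin{equation}\label{kernel}
\Theta_n(\tau;b/a,cab)=y\sum_{\gamma\in\End(K)}e(x\det\gamma)\,e^{-\pi y\|g_2^{-1}\gamma g_1\|^2}1_{\widehat R_n}(g_2^{-1}\gamma g_1).
\end{equation}
The classes of $g_1$ and $g_2$ in $\CC$ are $ca^2$ and $cb^2$. If $a$ and $b$ are uniform in cosets of $H$, then the density of $(b/a,cab)$ with respect to a product of two cosets of $H$ is at most $[H:H^2]$.

\section{A Counting Lemma}\label{S3}

Let $N_R(z)$ be the number of non-zero vectors of length at most $R$ in the lattice $z\in X$, scaled to have covolume $1$. Define
\[
B=B(H)=\max_{c\in\CC}\ \sup_{R\geq1}R^{-2}\mu_{cH}(N_R).
\]
Then $B\gg1$ and $B(H^2)\ll D^\eps B(H)$. We carry $B$ through the argument, and show in Section \ref{S8} that it is small.

Let $\Lambda_r$ be the lattice of $\alpha\in K$ with $\alpha\bar r/r\in\widehat\dd^{-1}$, with the norm $\|\alpha\|_r=\|\alpha\bar r_\infty/r_\infty\|$. It has covolume $D^{-1/2}$. Since $\dd=(\sqrt\Delta)$, it is similar to the lattice of the point $r^2$.

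\begin{lemma}\label{count}
Let $n$ be admissible, $k\in\{0,1\}$ and $Z\geq1$. On average over $r\in cH$ and $r'\in c'H$, the number of non-zero pairs $(\alpha,\beta)\in\Lambda_r\times n\Lambda_{r'}$ with
\[
N\alpha-N\beta=k,\qquad \|\alpha\|_r^2+\|\beta\|_{r'}^2\leq Z
\]
is $\ll mBn^{-2}Z(DZ)^\eps$.
\end{lemma}

\begin{proof}
We claim that for fixed $\nu\neq0$
\begin{equation}\label{fixednorm}
\E_{r\in cH}\#\{\alpha\in\Lambda_r:\ N\alpha=\nu,\ \|\alpha\|_r^2\leq Z\}\ll mD^{-1/2}(DZ)^\eps.
\end{equation}
By positivity it suffices to treat $H=\CC$. Each $\alpha$ determines the integral ideal $\alpha\dd\bar r/r$ of norm $D|\nu|\leq DZ$, and there are $O((DZ)^\eps)$ such ideals. Fix one. If $\Delta<0$ it determines $r^2$, and $\alpha$ up to units. If $\Delta>0$ it confines $r^2$, counted with multiplicity, to arcs of total length $O(\log DZ)$. The cardinality, respectively the total length, of $\CC$ is $D^{1/2+o(1)}$ by the class number formula. The map $r\mapsto r^2$ increases densities by $O(D^\eps)$, and \eqref{fixednorm} follows.

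By \eqref{fixednorm}, the pairs with $\alpha=0$ or $\beta=0$ contribute $\ll mD^{-1/2}(DZ)^\eps$. This is acceptable since $n^2\ll D^{1/2}$. For the remaining pairs we fix $r'$ and $\beta$, and apply \eqref{fixednorm} with $\nu=k+N\beta$. The number of $\beta\neq 0$ is at most $N_R(r'^2)$ with $R^2=ZD^{1/2}n^{-2}\gg1$, and its average is $\ll BR^2D^\eps$.
\end{proof}

Put $\vartheta_c=\E_{r\in cH}\theta_r$. Lemma \ref{count} with $n=1$ and $k=0$ shows that the constant term of $\langle\vartheta_c,\vartheta_c\rangle$ is $\ll ymBD^\eps$ for $y\geq1/2$. Hence
\begin{equation}\label{thetanorm}
\int_{\hgt\leq D}\langle\vartheta_c,\vartheta_c\rangle\ll mBD^\eps.
\end{equation}

\section{The Dual Moment}\label{S4}

Let $n$ be admissible and put
\[
Y_n=\GL_2(\Q)\A^\times\backslash\GL_2(\A)/\widehat R_n^\times\SO(2).
\]
This is a connected surface of area $\pi\iota(n)/3$, where $\iota(n)=n^2\prod_{p\mid n}(1-1/p)$. The group $\CC$ maps to $Y_n$, and we keep the notation $\mu_{cH}$ for the resulting measures. Let $\int du$ denote the sum over an orthonormal basis of cusp forms on $Y_n$ together with the integral over unitary Eisenstein series. We choose each $u$ in an irreducible representation $\pi_u$, with spectral parameter $t_u$. We also arrange that, for every $d\mid n$, the form $u$ is either fixed by $\widehat R_d^\times$ or orthogonal to all fixed vectors. This is possible because the local groups are nested.

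\begin{proposition}\label{dual}
There are functions $\Psi_1$ and $\Psi_u$ on $X_0(n^2)$, independent of $H$, with the following properties. Let $\mu_1=\mu_{c_0H^2}$ and $\mu_2=\mu_{c_0c_1^2H^2}$. Then
\begin{equation}\label{expansion}
\E_{a\in H,\,b\in c_1H}\Theta_n(\tau;b/a,c_0ab)=\frac{12}{\pi\iota(n)}\Big(\Psi_1(\tau)+\int\overline{\mu_1(u)}\mu_2(u)\Psi_u(\tau)\,du\Big)+C,
\end{equation}
where $C\ll mBD^\eps n^{-2}$ does not depend on $\tau$, and
\begin{equation}\label{mass}
\int|\mu_i(u)|^2e^{-|t_u|/2}\,du\ll mBD^\eps.
\end{equation}
The function $\Psi_u$ belongs to $\pi_u$, and for $Y\geq1$
\begin{equation}\label{Psinorm}
\int_{\hgt\leq Y}|\Psi_u|^2\ll(nY)^\eps e^{-|t_u|}.
\end{equation}
\end{proposition}

\begin{proof}
We begin with \eqref{mass}. For $T\geq1$ take a point-pair invariant of size $O(T^2)$, supported in distance $O(1/T)$, whose Selberg transform is non-negative and is $\gg1$ for $|t|\leq T$. The pre-trace formula bounds $\int_{|t_u|\leq T}|\mu_i(u)|^2du$ by $T^2\iota(n)$ times the average number of $\gamma$ of determinant $1$ for which $g_2^{-1}\gamma g_1$ lies in $\widehat R_n$ and has bounded norm. By Lemma \ref{count} this is $\ll T^2mBD^\eps$.

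Next let $W_u$ be the newform of $\pi_u$, normalized so that its non-constant Fourier terms are
\[
\sum_{k\neq0}\lambda_u(k)\sqrt y\,K_{it_u}(2\pi|k|y)e(kx),
\]
with $\lambda_u(1)=1$. The sign $\lambda_u(-1)$ is the parity of $u$. The constant term vanishes unless $\pi_u$ is an Eisenstein series of level one, in which case $W_u=\frac12\xi(1+2it_u)E(\tau,\frac12+it_u)$; see \cite{Young}. For the constant function $u=1$ we take $t_u=i/2$, and let $W_1$ be the constant Laurent coefficient of $\frac12\xi(2s)E(\tau,s)$ at $s=1$.

Let $W_u^{(e)}$ be obtained from $W_u$ by applying, for each $p\mid e$, the operation
\[
W(\tau)\mapsto W(\tau)-\lambda_u(p)p^{-1/2}W(p\tau)+\chi_0(p)p^{-1}W(p^2\tau),
\]
where $\chi_0$ is the principal character modulo the conductor of $\pi_u$. This deletes the terms with $k\neq0$ and $p\mid k$.

For $k\neq0$, the $k$-th Fourier coefficient of \eqref{kernel} is an automorphic kernel on $Y_n$. Its archimedean component is $y\exp(-2\pi|k|y\cosh\rho)$, where $\rho$ is the hyperbolic distance, composed with a reflection if $k<0$. The Selberg transform of this function is $2|k|^{-1/2}\sqrt y\,K_{it}(2\pi|k|y)$. At $p\nmid n$ the kernel is the usual Hecke operator.

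Suppose that $p^e\,\|\,n$, and write $R_{(i)}=R_{p^i}\otimes\Z_p$. Since $p$ is inert, the elements of $R_{(e)}$ whose determinant has valuation $v$ are as follows.
\begin{itemize}
\item If $v<2e$ is odd there are none.
\item If $v=2i<2e$ they form $p^iR_{(e-i)}^\times$. This set acts as $p^{2i}$ times the projection on the $R_{(e-i)}^\times$-fixed vectors.
\item If $v\geq2e$ they lie in $p^e\End(\OO_p)$. They act as $p^{2e}(1-1/p)$ times the projection on spherical vectors, followed by the Hecke operator of degree $p^{v-2e}$.
\end{itemize}
Allowing a factor $2$ for $\pm\gamma$, we conclude that the two sides of \eqref{expansion} have the same non-constant Fourier coefficients if we put
\[
\Psi_u(\tau)=\sum_{d\mid n}c_d(u)\,W_u^{(n/d)}(d^2\tau).
\]
Here $c_d(u)=\prod_{p\mid n,\ p\nmid n/d}(1-1/p)$ if $u$ is fixed by $\widehat R_{n/d}^\times$, and $c_d(u)=0$ otherwise. If $c_d(u)\neq0$, then $\pi_u$ has a vector fixed by the principal congruence subgroup of level $n/d$, so its conductor divides $(n/d)^2$. Thus $\Psi_u$ is invariant under $\Gamma_0(n^2)$.

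For real $t$, and for imaginary $t$ with $|t|\leq1/4$, we have
\begin{equation}\label{Kbound}
K_{it}(x)\ll e^{-|t|}x^{-1/4}e^{-x/2}.
\end{equation}
By Selberg's eigenvalue bound this covers all $u\neq1$. Together with \eqref{mass} it shows that the right side of \eqref{expansion} converges locally uniformly. The difference $C$ of the two sides is a $\Gamma_0(n^2)$-invariant function of $y$ alone, and so is constant.

To bound $C$ we compare constant terms at $y=n^{-2}$. On the left, $\gamma=0$ contributes $n^{-2}$, and the other singular $\gamma$ contribute $\ll mBD^\eps n^{-2}$ by Lemma \ref{count} with $k=0$. On the right, the constant term of $\Psi_u$ involves those of $W_u$ at heights between $n^{-2}$ and $1$, so it is $\ll n^\eps e^{-|t_u|}$. The same holds for $\Psi_1$. The bound for $C$ now follows from \eqref{mass}.

Finally we prove \eqref{Psinorm}. Let $\eta=(2nY)^{-A}$ with $A$ a large constant. If $\hgt(\tau)\leq Y$, then the number of $\gamma\in\Gamma_\infty\backslash\Gamma_0(n^2)$ with $\eta<\mathrm{Im}\,\gamma\tau\leq2\eta$ is $\gg\eta^{-1}[\SL_2(\Z):\Gamma_0(n^2)]^{-1}$. Indeed, this counts primitive lattice points in a large elliptical annulus, lying in one class of $\mathbb{P}^1(\Z/n^2\Z)$. By unfolding,
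\[
\int_{\hgt\leq Y}|\Psi_u|^2\ll\max_{\eta\leq y\leq2\eta}\int_0^1|\Psi_u(x+iy)|^2\,dx.
\]
Parseval's identity, \eqref{RS} and \eqref{Kbound} complete the proof.
\end{proof}

\section{A Character Sum}\label{S5}

Let $p$ be an odd prime, $G=\mathrm{PGL}_2(\F_p)$, and $T$ the diagonal torus. Then $\Omega=G/T$ is the set of ordered pairs of distinct points of $\mathbb{P}^1(\F_p)$. Let $\Sigma_p$ be the set of irreducible representations of $G$ of dimension greater than one, other than the Steinberg representation $\St$. Each $\sigma\in\Sigma_p$ has dimension $d_\sigma\asymp p$ and a unique $T$-fixed line, and
\[
L^2(\Omega)=\big(1\oplus\St\oplus\St\big)\oplus\bigoplus_{\sigma\in\Sigma_p}\sigma.
\]
The first summand consists of the functions $f(x)+g(y)$. We call it the \emph{exceptional} component.

The projection $\Pi_\sigma$ on $\sigma$ has kernel $d_\sigma\omega_\sigma(x,y;x',y')$, where $\omega_\sigma$ is the spherical function. It is real, and $|\omega_\sigma|\leq1$. On four distinct points it depends only on the cross ratio $\lambda\in\F_p\setminus\{0,1\}$, which we normalize to be $1-y'/x'$ when $(x,y)=(\infty,0)$. Exchanging $y$ and $x'$ replaces $\lambda$ by $1-\lambda$.

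\begin{lemma}\label{sixj}
For all $\sigma,\sigma'\in\Sigma_p$ we have
\[
\sum_{\lambda\neq0,1}\omega_\sigma(\lambda)\,\omega_{\sigma'}(1-\lambda)\ll p^{-1/2}.
\]
\end{lemma}

\begin{proof}
The representation $\sigma$ is attached to a non-trivial character $\eta$ of $E^\times/\F_p^\times$, where $E$ is $\F_p\times\F_p$ or $\F_{p^2}$. At a non-scalar matrix $g$, its character is $\pm\sum\eta(e)$, summed over $e\in E$ with the same trace and determinant as $g$. For the quadratic twist of $\St$ one must add a function of $\det g$, which drops out below.

Let $w$ be a unit Whittaker vector for an additive character $\psi$. Averaging the character of $\sigma$ against $\bar\psi$ over the unipotent group gives, for $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\neq0$,
\[
\langle\sigma(g)w,w\rangle=\pm\frac1p\,\psi\Big(\frac{a+d}{c}\Big)\sum_{Ne=\det g/c^2}\eta(e)\psi(-\tr\,e).
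\]
The $T$-translates of $w$ are orthonormal, and their sum spans the $T$-fixed line. Since $\lambda=\det g/ad$, we obtain
\[
\omega_\sigma(\lambda)=\pm\frac{1}{p(p-1)}\sum_{\substack{y_1,y_2\in\F_p^\times,\ e\in E^\times\\ Ne=\lambda y_1y_2}}\eta(e)\psi(y_1+y_2-\tr\,e).
\]
Up to sign, the last sum is the trace function of a sheaf $\mathcal H_\sigma$. Geometrically it is Katz's hypergeometric sheaf with characters $(\rho,\bar\rho;1,1)$ for some $\rho\neq1$. When $E$ is a field one sees this after base change to $\F_{p^2}$, as in \cite[\S8.8]{GKM}.

By \cite[Theorem 8.4.2]{ESDE}, the sheaf $\mathcal H_\sigma$ is lisse on $\mathbb{P}^1\setminus\{0,1,\infty\}$, tame, geometrically irreducible of rank $2$, and pure of weight $3$. Its local monodromy at $0$ has characters $\rho$ and $\bar\rho$, and at $1$ it is a pseudoreflection. So $\mathcal H_\sigma$ has no inertia invariants at $0$, whereas the dual of the pullback of $\mathcal H_{\sigma'}$ by $\lambda\mapsto1-\lambda$ has some. These two sheaves are therefore not geometrically isomorphic. For the tensor product of $\mathcal H_\sigma$ with the pullback we thus have $H^2_c=0$ and $\dim H^1_c=4$. Deligne's theorem \cite{Deligne} bounds our sum by $4p^{7/2}(p(p-1))^{-2}$.
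\end{proof}

For functions $U,V$ on $\mathbb{P}^1(\F_p)^2$ define
\[
\mathcal B_\sigma(U,V)=d_\sigma\,\E_{(x,y),(x',y')\in\Omega}\ \omega_\sigma(x,y;x',y')\,U(x,x')V(y,y').
\]
If $f$ and $g$ are real then $\|\Pi_\sigma(f\otimes g)\|^2=\mathcal B_\sigma(f\otimes f,g\otimes g)$. We use the norm
\[
\|U\|_*^2=\E_{x\neq x'}|U(x,x')|^2+\E_x|U(x,x)|^2.
\]

\begin{lemma}\label{local}
For $\sigma\in\Sigma_p$ we have $\mathcal B_\sigma(U,V)\ll p^{-1/2}\|U\|_*\|V\|_*$. If $U$ and $V$ are $G$-invariant, then $p^{-1/2}$ may be replaced by $p^{-1}$.
\end{lemma}

\begin{proof}
Since $\sigma$ is orthogonal to the exceptional component, $\omega_\sigma(x,y;x',y')$ sums to zero over $x'$ and also over $y'$. It follows that $\omega_\sigma\ll1/p$ when exactly three of the four points are distinct, and then that $s_0=\sum_{\lambda\neq0,1}\omega_\sigma(\lambda)\ll1/p$.

There are $O(p^3)$ quadruples with three distinct points and $O(p^2)$ with two. On each $G$-orbit the pairs $(x,x')$ and $(y,y')$ are uniformly distributed on $\Omega$ or on the diagonal. By Cauchy--Schwarz these quadruples contribute $O(p^{-1}\|U\|_*\|V\|_*)$.

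The quadruples of distinct points contribute $d_\sigma|\Omega|^{-1}\E_\Omega\,U\cdot\mathcal KV$, where
\[
\mathcal KV(x,x')=\sum_{y,y'}\omega_\sigma(x,y;x',y')V(y,y').
\]
The operator $\mathcal K$ on $L^2(\Omega)$ commutes with $G$. For given $(x,x')$, each cross ratio arises from $p-1$ pairs $(y,y')$. So $\mathcal K$ acts on $\sigma'\in\Sigma_p$ by the scalar
\[
(p-1)\sum_{\lambda\neq0,1}\omega_\sigma(\lambda)\omega_{\sigma'}(1-\lambda)\ll p^{1/2}.
\]
If $V$ is a function $f$ of one variable, then $\mathcal KV(x,x')=s_0\sum_{y\neq x,x'}f(y)$. So $\mathcal K$ has norm $O(1)$ on the exceptional component, which contains the constants. Both claims follow.
\end{proof}

\section{A Bound for Triple Products}\label{S6}

Put $P=D^{1/12}$ and $Q=D^{1/24}$. Let $\mathcal P$ and $\mathcal Q$ be the sets of inert primes in $(P,2P]$ and $(Q,2Q]$. On $X_0(n^2)$ consider
\[
F_n(\tau)=\varphi(\tau)\varphi(n^2\tau).
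\]
Suppose that $n=p_1p_2k$, where $p_1\neq p_2$ lie in $\mathcal P$ and $(k,p_1p_2)=1$. A point of $X_0(n^2)$ is a pair of lattices with cyclic quotient of order $n^2$. Equivalently, it is a pair $L\supset L'$ with cyclic quotient of order $k^2$, together with two distinct lines $x_p,y_p$ in $L/pL=L'/pL'$ for $p=p_1,p_2$. In these terms
\[
F_n=\varphi(L_x)\varphi(L'_y),
\]
where $L_x\subset L$ and $L'_y\subset L'$ are the sublattices cut out by the lines.

Thus $X_0(n^2)$ is fibred by copies of $\Omega_{p_1}\times\Omega_{p_2}$. A \emph{type} is a choice, for each of the two primes, of either an element of $\Sigma_p$ or the exceptional component. Each type gives a fibrewise orthogonal projection $\Pi$, and we put
\[
\Lambda(n)=D^{-1}+\max_\Pi\|\Pi F_n\|_2.
\]
For $n$ not of this shape we put $\Lambda(n)=1$.

\begin{lemma}\label{triple}
For admissible $n$ we have $\int F_n\ll\Lambda(n)$ and $\int F_n\Psi_u\ll\Lambda(n)D^\eps e^{-|t_u|/2}$.
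\end{lemma}

\begin{proof}
Suppose that $n$ has the shape above. The constants are of exceptional type at both primes, which gives the first bound. Let $\pi_p$ be a local component of $\pi_u$. Its vectors fixed by the principal congruence subgroup of level $p$ form a representation of $G$ which is either irreducible or induced from a character of the Borel subgroup. In either case, those of its constituents which occur in $L^2(\Omega)$ all belong to one type. The restriction of $\Psi_u$ to a fibre is a matrix coefficient of this representation. Hence $\Psi_u=\Pi\Psi_u$ for some $\Pi$, and $\int F_n\Psi_u=\int(\Pi F_n)\Psi_u$.

The height varies by a factor at most $D$ along a fibre, so $\Pi F_n$ decays rapidly in the region $\hgt>D^2$. Now apply Cauchy--Schwarz and \eqref{Psinorm} on dyadic ranges of the height. For other $n$, argue in the same way without $\Pi$.
\end{proof}

\begin{proposition}\label{weyl}
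Let $p_1\neq p_2$ lie in $\mathcal P$, and put $\kappa=\kappa(p_1)\kappa(p_2)$. For every $k$ prime to $p_1p_2$ we have $\Lambda(p_1p_2k)\ll\kappa P^{-1/2}$. Moreover
\[
\E_{q_1\neq q_2\in\mathcal Q}\ \Lambda(p_1p_2q_1q_2)\ll\kappa P^{-1}D^\eps.
\]
\end{proposition}

\begin{proof}
Write $p_1p_2=be$, where the type is exceptional at the primes dividing $e$. At the primes dividing $b$ it is given by representations $\sigma_p\in\Sigma_p$, and we let $\Pi_\sigma$ be the product of the corresponding projections.

We first remove the primes $p\mid e$. The norm of the exceptional component of a function on $\Omega_p$ is bounded by a constant times the sum of the norms of its two conditional expectations, given $x_p$ and given $y_p$. Averaging $\varphi(L_x)$ over $x_p\neq y_p$ replaces $\varphi$ by $(1+1/p)A_p\varphi$, with an error $O(1/p)$ in the supremum norm. The same holds for $\varphi(L'_y)$. Up to an error $O(1/P)$, it therefore suffices to bound $\|\Pi_\sigma F\|_2$ for the functions
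\[
F=\varphi_1(L_x)\varphi_2(L'_y),\qquad \varphi_i=A_{e_i}\varphi,\qquad e_1e_2=e.
\]
Here $L/L'$ is cyclic of order $k^2e$, and the lines are chosen only at the primes dividing $b$.

Let $\mathcal Z$ be the space of triples $(L,x,x')$, where $x_p$ and $x'_p$ are arbitrary lines in $L/pL$ for $p\mid b$. Give the fibres the measure which defines $\|\cdot\|_*$. Then $\mathcal Z$ is a disjoint union of at most four curves $X_0(d)$ with $d\mid b^2$. On $\mathcal Z$ put $U_i=\varphi_i(L_x)\varphi_i(L_{x'})$. The tensor product of the forms $\mathcal B_{\sigma_p}$ defines a fibrewise operator $\mathcal B$ on $L^2(\mathcal Z)$, and expanding the square gives
\[
\|\Pi_\sigma F\|_2^2=\langle\mathcal BU_1,A_{k^2}A_eU_2\rangle.
\]
The operator $\mathcal B$ commutes with the Hecke operators prime to $b$. Both it and its adjoint preserve the locally constant functions. By Lemma \ref{local}, its norm is $O(b^{-1/2})$, and is $O(b^{-1})$ on the locally constant functions.

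Write $U_i=U_i^0+U_i^\perp$, where $U_i^0$ is locally constant and $U_i^\perp$ is orthogonal to such functions. Then $|U_i^0|\leq\|\varphi_i\|_2^2$. As $A_e$ is a contraction, we obtain
\begin{equation}\label{mixing}
\|\Pi_\sigma F\|_2^2\ll b^{-1}\|\varphi_1\|_2^2\|\varphi_2\|_2^2+b^{-1/2}\prod_{i=1}^2\big\langle|A_{k^2}|U_i^\perp,U_i^\perp\big\rangle^{1/2}.
\end{equation}
The right side does not depend on the $\sigma_p$. By \eqref{temp} its first term is $\ll\kappa^2P^{-2}$. Since $\varphi_i$ is bounded, we have $\|U_i\|_2\ll\|\varphi_i\|_2$, so the second term is $\ll\kappa P^{-1}$. This proves the first claim.

Now let $k=q_1q_2$. On a form with Hecke eigenvalue $\lambda(q)$, the eigenvalue of $A_{q^2}$ is $\ll(1+|\lambda(q)|^2)/q$. By \eqref{inert} and \eqref{RS}, the average of $|A_{k^2}|$ is therefore $\ll Q^{-2}D^\eps$ on the non-constant spectrum with $|t|\leq D$. The gradient of $U_i$ is bounded, so the spectrum with $|t|>D$ carries mass $O(D^{-2})$. On average the second term of \eqref{mixing} is thus $\ll\kappa P^{-1}Q^{-2}D^\eps$. Since $Q^2=P$, the second claim follows.
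\end{proof}

\section{The Amplifier}\label{S7}

\begin{proposition}\label{main}
Let $H\subset\CC$ be open of index $m$. For all $c,c'\in\CC$,
\[
(\varphi\vartheta_c,\vartheta_{c'})=\E_{r,r'\in\CC}(\varphi\theta_r,\theta_{r'})+O\big(mBD^{-1/24+\eps}\big).
\]
\end{proposition}

\begin{proof}
The expression $(\varphi\vartheta_c,\vartheta_{c'})$ is Hermitian in $c$ and $c'$, and the main term is its average. So it suffices to bound $(\Xi,\vartheta_{c_3})$, where $\Xi=\varphi\cdot(\vartheta_{c_1}-\vartheta_{c_2})$ and $c_1,c_2,c_3$ are arbitrary. Define
\[
\mathcal A=\E_{p\in\mathcal P,\,q\in\mathcal Q}\ pq\,A_{(pq)^2}.
\]
By \eqref{eigen} we have $\mathcal A\vartheta_{c_3}=\vartheta_{c_3}$, and so $(\Xi,\vartheta_{c_3})=(\mathcal A\Xi,\vartheta_{c_3})$. The function $\mathcal A\Xi$ decays rapidly in the region $\hgt>D$. By \eqref{thetanorm},
\begin{equation}\label{CS}
|(\Xi,\vartheta_{c_3})|^2\ll mBD^\eps\|\mathcal A\Xi\|_2^2+D^{-1}.
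\end{equation}

We expand the norm using the Hecke relation
\[
(pA_{p^2})^2=\frac{p}{p+1}\,p^2A_{p^4}+\frac{p-1}{p+1}\,pA_{p^2}+\frac p{p+1}.
\]
Then $\|\mathcal A\Xi\|_2^2$ is an average over $p_1,p_2,q_1,q_2$ of a bounded combination of the quantities
\[
J(n)=n\,(\Xi,A_{n^2}\Xi).
\]
Here $n=p_1p_2q_1q_2$, except that a repeated prime may occur to the power $0$, $1$ or $2$. All of these $n$ are admissible, since $P^2Q^2=D^{1/4}$. By \eqref{prod},
\[
J(n)=\chi(n)n^2\sum_{i,j=1}^2(-1)^{i+j}\int F_n(\tau)\,\E_{r\in c_iH,\,r'\in c_jH}\Theta_n(\tau;r,r').
\]

Let $a\in H$, $b\in c_iH$ and $c_0\in c_jc_i^{-1}H$ be independent and uniform. Then $(b/a,c_0ab)$ is uniform in $c_iH\times c_jH$. So each inner average is an average of the expansions \eqref{expansion}. The terms $\Psi_1$ cancel in the sum over $i$ and $j$. Proposition \ref{dual} and Lemma \ref{triple} now give
\[
J(n)\ll mBD^\eps\Lambda(n).
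\]

It remains to average $\Lambda(n)$. By \eqref{inert} and \eqref{RS}, the average of $\kappa(p_1)\kappa(p_2)$ is $\ll D^\eps$. There are three cases.
\begin{itemize}
\item If $p_1\neq p_2$ and $q_1\neq q_2$, the second part of Proposition \ref{weyl} gives a contribution $\ll P^{-1}D^\eps$.
\item The case $p_1\neq p_2$, $q_1=q_2$ has probability $\ll Q^{-1}D^\eps$. The first part of Proposition \ref{weyl} gives a contribution $\ll Q^{-1}P^{-1/2}D^\eps=P^{-1}D^\eps$.
\item The case $p_1=p_2$ has probability $\ll P^{-1}D^\eps$, and here $\Lambda(n)\ll1$.
\end{itemize}
Hence $\|\mathcal A\Xi\|_2^2\ll mBD^{-1/12+\eps}$, and the proposition follows from \eqref{CS}.
\end{proof}

\section{The Cusp and the Proofs of the Theorems}\label{S8}

\begin{proof}[Proof of Theorem \ref{T2}]
For a measure $\mu$ on $X$ put
\[
\mathcal I(\mu)=\int|\mu(u)|^2\Big(\int_X\varphi\Psi_u\Big)du,
\]
taken over the non-constant spectrum of level $n=1$. If $\varphi$ is a cusp form, then $\mathcal I(\mu)$ is a fixed non-zero multiple of $|\mu(\varphi)|^2$. If $\varphi=\varphi_E$, unfolding shows that it is a fixed non-zero multiple of
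\[
\|\mu\|_E^2=\int_{-\infty}^\infty\big|\mu\big(E(\cdot,\tfrac12+it)\big)\big|^2w(t)\,dt,\qquad w(t)=\varpi(\tfrac12+it)\,|\xi(1+2it)|^2.
\]
Since $|t\zeta(1+2it)|\gg1$, we have $w(t)\gg(1+t^2)^2e^{-\pi|t|}$.

As $\varphi$ has mean zero, \eqref{prod} and \eqref{expansion} give
\begin{equation}\label{levelone}
\E_{a,b\in H}(\varphi\theta_{b/a},\theta_{cab})=\frac{12}\pi\Big(\int_X\varphi\Psi_1+\mathcal I(\mu_{cH^2})\Big).
\end{equation}
The pair $(b/a,cab)$ is uniformly distributed on a union of products of two cosets of $H^2$. So Proposition \ref{main}, applied to $H^2$, evaluates the left side. Its main term is the average over $c$ of the left side of \eqref{levelone} with $H=\CC$. Therefore
\[
\mathcal I(\mu_{cH^2})=\E_{c'\in\CC}\,\mathcal I(\mu_{c'\CC^2})+O\big(mBD^{-1/24+\eps}\big).
\]

The measures $\mu_{c'\CC^2}$ are those of the genera, so their Weyl sums are combinations of $O(D^\eps)$ periods against genus characters. Let $\Delta=\Delta_1\Delta_2$ be the factorization attached to such a character. For a cusp form, Waldspurger's formula \cite{Waldspurger} (see also \cite{Zhang,Popa}) bounds the square of the period by
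\[
D^{-1/2+\eps}\,|L(\tfrac12,\varphi\otimes\chi_{\Delta_1})L(\tfrac12,\varphi\otimes\chi_{\Delta_2})|.
\]
This is $\ll D^{-1/8+\eps}$, because $L(\frac12,\varphi\otimes\chi_d)\ll|d|^{3/8+\eps}$ by \cite{BH}. For the Eisenstein series, Hecke's formula and Burgess's bound give the same estimate with polynomial dependence on $t$. Since $\mu_{cH}$ is an average of measures $\mu_{c'H^2}$, we conclude that for every coset
\begin{equation}\label{withB}
|\mu_{cH}(\varphi)|^2+\|\mu_{cH}\|_E^2\ll mBD^{-1/24+\eps},
\end{equation}
where $\varphi$ now denotes a cusp form.

It remains to bound $B$. For $R>0$ let $G_R(z)=\sum_v e^{-\pi|v|^2/R^2}$, summed over the primitive vectors of the lattice $z$ of covolume $1$. Mellin inversion gives
\[
G_R(z)=\frac6{\pi^2}R^2+\frac1{2\pi i}\int_{(1/2)}2\pi^{-s}\Gamma(s)R^{2s}E(z,s)\,ds.
\]
By Cauchy--Schwarz and the lower bound for $w$,
\begin{equation}\label{siegel}
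\mu_{cH}(G_R)=\frac6{\pi^2}R^2+O\big(R\,\|\mu_{cH}\|_E\big).
\end{equation}
On the support of $\mu_{cH}$ every non-zero vector has length $\gg D^{-1/4}$. Hence $N_R\ll\sum_{d\ll RD}G_{R/d}$ there. From \eqref{siegel} and \eqref{withB} we get
\[
B\ll1+(\log D)\max_c\|\mu_{cH}\|_E\ll1+\big(mBD^{-1/24+\eps}\big)^{1/2}.
\]
As $B$ is finite and $m\leq D^{1/24}$, this forces $B\ll D^\eps$. Inserting this in \eqref{withB} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $m\leq D^{1/24-\delta}$, then \eqref{withB} and $B\ll D^\eps$ show that $\mu_{cH}(\varphi)\to0$ for every Hecke--Maass cusp form, and that $\|\mu_{cH}\|_E\to0$. By \eqref{siegel}, $\mu_{cH}(G_R)\to\int_XG_R$ for every $R>0$. These quantities are the Laplace transforms of the distribution of the squared lengths of primitive vectors. By the continuity theorem for Laplace transforms, $\mu_{cH}(f)\to\int_Xf$ for every incomplete Eisenstein series $f$ of compact support. Weyl's criterion now gives the theorem.
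\end{proof}

\end{document}
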